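# Freeness in the fractal phase of Rosenzweig–Porter random matrix ensembles: operator statistics at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ operator statistics of the Rosenzweig–Porter ensemble in its fractal and localized phases. Earlier numerical work indicated that spin operators become only partially free in the fractal phase and keep a memory of their initial spectrum. We prove that this memory disappears in the thermodynamic limit. Throughout $1<\gamma<2$, all bounded deterministic observables become asymptotically free beyond the Thouless time, and they stay free at the Heisenberg time and afterwards. For $\gamma\ge2$ the diagonal spin operators never become free, so freeness is lost at the localization transition and not at the ergodic one. On the Thouless scale we solve the crossover from classical to free convolution, which is governed by free unitary Brownian motion with an energy-dependent rate. For spin $1/2$ this gives every out-of-time-order correlator, the eigenvalue density of a sum of two operators, and the free time in closed form. We also prove that at finite size a memory of at least $N^{-(2-\gamma)/2-o(1)}$ survives at all times.

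## 1 Introduction

Quantum chaos can be diagnosed from the spectrum of a Hamiltonian or from the evolution of its observables. Free probability [2, 3] gives a precise form to the second point of view. Under chaotic dynamics an operator $Q(t)$ is expected to become free from an operator $P$. All their out-of-time-order correlators (OTOCs) then vanish, and the spectrum of $P+Q(t)$ is a free convolution [4–6]. For Wigner Hamiltonians, asymptotic freeness at large times is a theorem [7].

The Rosenzweig–Porter (RP) ensemble [8] tests how much ergodicity this requires. Its eigenstates are ergodic for $\gamma<1$, fractal for $1<\gamma<2$ and localized for $\gamma>2$ [9–12]. A fractal eigenstate occupies about $N^{2-\gamma}$ of the $N$ basis states, a number that diverges but is a vanishing fraction of the total.

Jahnke, Nandy, Pal, Camargo and Kim [1] studied the spectrum of a sum of two spin operators, $S_1+S_L(t)$, in this ensemble. They observed the free convolution in the ergodic phase and extracted a *free time* from numerical fits. In the fractal phase they found peaks at the initial eigenvalues that persisted to the latest times. They called this *partial freeness* and concluded that fully delocalized eigenvectors are needed for freeness. They also asked whether operator statistics can locate the transitions of the model.

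In this work we solve the problem analytically for $\gamma>1$. The controlling parameters are $M=N^{2-\gamma}$ and the time $\tau$ in units of the Thouless time. We obtain three results.

1. If $M\to\infty$ and $\tau\to\infty$, at any rates, all bounded deterministic observables are asymptotically free. There is no upper limit on the time (Theorem 1).
2. If $M\to\infty$ at fixed $\tau$, the joint law of diagonal observables converges to an explicit mixture of liberation processes (Theorem 2).
3. The four-point OTOC of $S_1$ and $S_L$ is bounded below, at all times, by a positive function of $M$ (Theorem 3).

It follows that the spectrum of $S_1+S_L(t)$ converges to the free convolution **if and only if** $M\to\infty$ and $\tau\to\infty$. The conclusion of [1] about the fractal phase is therefore reversed in the thermodynamic limit.

The closest earlier results concern fewer operators or a different order of limits. The exponential decay of the survival probability was derived in [13]. Relaxation of a single observable in the weak-coupling limit was proved in [14, 15], with $N\to\infty$ taken first. The recent work [12] proves one- and two-resolvent local laws and eigenstate thermalization for a general RP-type model, and notes that longer resolvent chains could be treated similarly. Local laws resolve energies above the level spacing, so they do not directly reach the Heisenberg time. We know of no earlier proof of freeness in a fractal phase, and no earlier computation of its higher OTOCs.

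Several of our tools are classical: Schwinger–Dyson equations for rotations [16], spectral averaging [17], the Mermin–Wagner argument [18], and the weak-coupling expansion [19]. The appearance of non-crossing diagrams and free-type noise in weak-coupling limits goes back to [20].

The paper is organized as follows. Sec. 2 collects the facts from free probability that we use, and Sec. 3 introduces the model. Sec. 4 treats the $2n$-point correlators. Sec. 5 derives the operator statistics and the free time, and Sec. 6 concludes. Appendix A controls the survival probability, Appendix B sums the Dyson series, and Appendix C treats sites that remain localized.

## 2 Elements of free probability theory

**Freeness.** Let $\varphi$ be a tracial state. Subalgebras are free if $\varphi(a_1\cdots a_n)=0$ whenever each $a_j$ has $\varphi(a_j)=0$ and neighbouring factors come from different subalgebras. The law of a sum of two free self-adjoint variables is the free convolution of their laws. For two spins $1/2$ it is the arcsine law $1/(\pi\sqrt{4-x^2})$.

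**Free unitary Brownian motion.** Let $\mathsf x_\theta$ be a free Brownian motion. The solution of $du=-i\,d\mathsf x\,u-\frac12u\,d\theta$ with $u_0=1$ is unitary [21], and iteration gives

$$
u_\theta=e^{-\theta/2}\sum_{k\ge0}(-i)^k\int_{\theta>\theta_1>\dots>\theta_k>0}d\mathsf x_{\theta_1}\cdots d\mathsf x_{\theta_k}.\tag{2.1}
$$

The series converges in norm, because a $k$-fold integral with kernel $f$ has norm at most $(k+1)\|f\|_2$ [22].

Consider a product of such integrals and of elements $d_j$ that are free from $\mathsf x$. Its trace is given by the **free Wick rule** [3, 22, 23]:

- Sum over the non-crossing pairings of the differentials that have no pair inside a single integral.
- Identify paired times and integrate over them.
- For each face of the pairing, multiply by $\varphi$ of the product of the $d_j$ on that face.

For $\theta>0$, the law of $u_\theta$ has an even density $p_\theta$ with respect to normalized arc length. Its moments are [21]

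$$
\nu_k(\theta)=\varphi(u_\theta^k)=\frac1k\,e^{-k\theta/2}L^{(1)}_{k-1}(k\theta),\qquad
\dot\nu_k=-\frac k2\nu_k-\frac k2\sum_{j=1}^{k-1}\nu_j\nu_{k-j},\tag{2.2}
$$

where $L^{(1)}_{k-1}$ is a Laguerre polynomial.

**Liberation of two spins.** If $u_\theta$ is free from $\{P,Q\}$, the pair $(P,u_\theta^*Qu_\theta)$ is Voiculescu's liberation process [24]. Suppose that $P,Q$ are self-adjoint and traceless with $P^2=Q^2=1$. Then $f_n=\varphi\big((Pu_\theta^*Qu_\theta)^n\big)$ obeys [25, Prop. 2.1]

$$
\dot f_n=-nf_n-n\sum_{j=1}^{n-1}f_jf_{n-j}.
$$

Comparison with (2.2) gives two known solutions [26, 27]:

$$
\begin{aligned}
P=Q:&\quad f_n=\nu_n(2\theta),\\
P,Q\text{ commuting and independent}:&\quad f_{2k}=\nu_k(4\theta),\quad f_{2k+1}=0.
\end{aligned}\tag{2.3}
$$

## 3 Rosenzweig–Porter random matrix ensemble

### 3.1 Hamiltonian and scales

We multiply the Hamiltonian $H_{\rm RP}$ of [1] by $\sqrt N$ and write

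$$
H=A+\lambda W,\qquad \lambda=N^{(1-\gamma)/2},\qquad M=N\lambda^2=N^{2-\gamma}.\tag{3.1}
$$

Here $A=\mathrm{diag}(a_1,\dots,a_N)$ has independent centered Gaussian entries with density $\rho$ and variance $\sigma^2$. Ref. [1] takes $\sigma=2$. The matrix $W$ is an independent GOE matrix with $\mathbb EW_{ij}^2=(1+\delta_{ij})/N$. The law of $H$ is invariant under permutations of the basis.

We assume only that $\lambda\to0$, so $\lambda$ need not be a power of $N$. The fractal phase is $M\to\infty$, the critical point has $M$ of order one, and the localized phase is $M\to0$.

Let $U(t)=e^{-itH}$. The golden-rule decay rate at energy $E$ is $\lambda^2\Gamma(E)$, and we measure time on this scale:

$$
\Gamma(E)=2\pi\rho(E),\qquad \tau=\lambda^2t=N^{1/2-\gamma}\,t_{\rm RP}.\tag{3.2}
$$

Here $t_{\rm RP}=\sqrt N\,t$ is the time used in [1]. The Heisenberg time is $t\sim N$, or $\tau\sim M$. All times below are deterministic and may depend on $N$. Constants $c,C>0$ do not depend on $N$.

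### 3.2 Algebra of observables

An *observable* is a deterministic matrix $O$ whose norm is bounded uniformly in $N$. We write $O(t)=U(t)^*OU(t)$, $\mathrm{tr}=N^{-1}\mathrm{Tr}$ and $\|O\|_2^2=\mathrm{tr}\,O^*O$.

For $N=(2s+1)^L$, let $S_j$ be the $z$-component of spin $s$ on site $j$, with $S_j^2=1$ when $s=1/2$. These matrices are diagonal and traceless. For $L\geq2$, $S_1$ and $S_L$ are classically independent under $\mathrm{tr}$. Following [1], we study

$$
S(t)=S_1+S_L(t),\qquad F^{ij}_{2n}(t)=\mathbb E\,\mathrm{tr}\big(S_iS_j(t)\big)^n .
$$

We also need the mean survival probability $R(t)=\mathbb E|U_{11}(t)|^2$, which is even in $t$.

## 4 Behavior of $2n$-point correlators

### 4.1 All correlators are controlled by the survival probability

Freeness is usually derived from invariance under all rotations of the Hilbert space. The RP ensemble lacks this symmetry, but it is approximately invariant under rotations among basis states with nearly equal $a_i$. This is enough, and it gives a bound whose error does not grow with time.

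**Proposition 1.** *Let $\lambda\le1\le M$. Let $X=w_1\cdots w_\ell$ be a word whose letters alternate between traceless observables of norm at most one and propagators $U(t_j)$. Then*

$$
\big(\mathbb E|\mathrm{tr}X|^2\big)^{1/2}\le C_\ell\Big(\max_j\sqrt{R(t_j)}+M^{-1/8}\Big).\tag{4.1}
$$

**Blocks.** Put $\delta=\lambda/\sqrt N$. For $b\in\mathbb Z$, group the indices with $a_i\in[b\delta,(b+1)\delta)$ into a block of size $n_b$ with projector $\Pi_b$. Summing over non-empty blocks, define

$$
\mathsf E X=\sum_b\frac{\mathrm{Tr}(\Pi_bX)}{n_b}\,\Pi_b,\qquad
\varepsilon(X)^2=\mathbb E\|\mathsf EX\|_2^2,\qquad
\omega=\frac1N\sum_b\sqrt{n_b}.
$$

The map $\mathsf E$ is a trace-preserving conditional expectation, so $|\mathrm{tr}X|\le\|\mathsf EX\|_2$. It therefore suffices to bound $\varepsilon(X)$.

The number of non-empty blocks is at most $N\omega$. By Jensen's inequality and the Gaussian decay of $\rho$,

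$$
\mathbb E\,\omega\le\frac1N\sum_b\sqrt{\mathbb E n_b}\le\frac{C}{\sqrt{N\delta}}=CM^{-1/4}.
$$

**Single letters.** Jensen's inequality gives $\varepsilon(U(t))^2\le R(t)$. Given the block sizes, each block is a uniformly random subset of the indices. For a traceless observable $O$, the average of $O_{ii}$ over block $b$ therefore has mean zero and second moment at most $1/n_b$. Hence $\varepsilon(O)^2\le\mathbb E\,\omega$.

**Rotation identity.** Let $\Lambda=e_qe_p^T-e_pe_q^T$, and let $\partial_\Lambda$ be the derivative along $H\mapsto e^{\epsilon\Lambda}He^{-\epsilon\Lambda}$ at fixed $A$. This flow preserves Lebesgue measure. Given $A$, the density of $H$ is proportional to $\exp[-N\,\mathrm{Tr}(H-A)^2/4\lambda^2]$. Integration by parts gives

$$
\mathbb E_W\,\partial_\Lambda F=\frac N\lambda(a_p-a_q)\,\mathbb E_W[W_{pq}F].\tag{4.2}
$$

Observables are constant along the flow, while $\partial_\Lambda U(t)=\Lambda U(t)-U(t)\Lambda$. No factor of $t$ appears.

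For $\ell\ge2$ set

$$
d=(\mathsf EX)^*,\qquad \Phi=w_2\cdots w_\ell\,d\,w_1 .
$$

Then $\|\Phi\|\le1$ and $\mathrm{tr}\,\Phi=\|\mathsf EX\|_2^2$. We use (4.2) with $F=\Phi_{pq}$ and apply the sum

$$
\mathcal S=\frac1N\sum_b\frac1{n_b}\sum_{p,q\in b}.
$$

Three kinds of terms arise.

*(i) The right-hand side.* Inside a block, $|a_p-a_q|\le\delta$ and $\sum_{p,q\in b}|\Phi_{pq}|^2\le n_b$. By Cauchy–Schwarz this side is at most $(\delta/\lambda)\sum_b\sqrt{n_b/N}=\omega$.

*(ii) The derivative of $d$.* The matrix $\partial_\Lambda X^*$ is a sum of at most $2\ell$ terms $\pm\alpha\Lambda\beta$ with $\|\alpha\|,\|\beta\|\le1$. Using $1/n_b\le1$, each contributes at most

$$
\frac1N\sum_c\frac1{n_c}\sum_{p,q}\big|(w_2\cdots w_\ell\Pi_cw_1)_{pq}\big|\,\big|(\beta\Pi_c\alpha)_{pq}-(\beta\Pi_c\alpha)_{qp}\big|\le2\omega .
$$

The last step holds because each matrix containing $\Pi_c$ has Hilbert–Schmidt norm at most $\sqrt{n_c}$.

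*(iii) The derivatives of the propagators.* These insert $\pm\Lambda$ at a cut $\Phi=\alpha\beta$. Since $(\alpha\Lambda\beta)_{pq}=\alpha_{pq}\beta_{pq}-\alpha_{pp}\beta_{qq}$,

$$
\big|\mathcal S[(\alpha\Lambda\beta)_{pq}]+\mathrm{tr}(\mathsf E\alpha\,\mathsf E\beta)\big|\le\omega .
$$

Exactly one of $w_1,w_2$ is a propagator. Exactly one cut therefore lies at an end of $\Phi$, and it produces $\pm\mathrm{tr}\,\Phi$. At every other cut, either $\alpha=w_2\cdots w_j$ and $\beta$ contains $d$, or $\alpha=w_2\cdots w_\ell d$, in which case we put $j=\ell$. In both cases

$$
|\mathrm{tr}(\mathsf E\alpha\,\mathsf E\beta)|\le\|\mathsf E(w_2\cdots w_j)\|_2\,\|d\|_2 .
$$

Collecting (i)–(iii) and averaging over $A$, we find

$$
\varepsilon(X)^2\le2\,\varepsilon(X)\sum_{j=2}^{\ell}\varepsilon(w_2\cdots w_j)+C_\ell M^{-1/4}.
$$

The words in the sum are alternating and shorter than $X$. Induction on $\ell$ proves (4.1). ∎

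### 4.2 Asymptotic freeness at late times

It remains to show that the survival probability decays and never revives.

**Proposition 2.** *If $M\to\infty$ and $\lambda^2|t|\to\tau\in[0,\infty]$, then*

$$
R(t)\to\int\rho(E)\,e^{-\Gamma(E)\tau}\,dE .
$$

For finite $\tau$ this is the golden-rule decay of [13]. The case $\tau=\infty$ includes times at and beyond the Heisenberg time, where individual levels are resolved. Appendix A proves all cases.

**Theorem 1 (freeness in the fractal phase).** *Let $M\to\infty$, and let $t_1,\dots,t_p$ satisfy $\lambda^2|t_j-t_k|\to\infty$ for $j\ne k$. Then the algebras of observables at these times are asymptotically free. That is, for traceless observables $O_1,\dots,O_n$ and indices with $j_r\ne j_{r+1}$ for $1\le r<n$,*

$$
\mathbb E\,\big|\mathrm{tr}\big[O_1(t_{j_1})\cdots O_n(t_{j_n})\big]\big|^2\to0 .\tag{4.3}
$$

*Proof.* The trace equals

$$
\mathrm{tr}\big[O_1U(t_{j_1}-t_{j_2})O_2\cdots O_nU(t_{j_n}-t_{j_1})\big],
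$$

where the last propagator is absent if $j_n=j_1$. This is an alternating word. Apply Propositions 1 and 2. ∎

The observables need not be diagonal. In particular, all the correlators $F_{2n}^{ij}$ with $n\geq1$ vanish at late times in the fractal phase, and so do the cumulative OTOCs of [1].

### 4.3 Correlators on the Thouless scale

At finite $\tau$, the evolution of diagonal observables becomes a free Brownian rotation.

**Theorem 2 (crossover).** *Let $M\to\infty$, $t\ge0$ and $\lambda^2t\to\tau<\infty$. Let $d_1,\dots,d_{2n}$ be diagonal observables whose joint moments converge, and use the same letters for their limits. Then, in mean square,*

$$
\mathrm{tr}\big[d_1d_2(t)\cdots d_{2n-1}d_{2n}(t)\big]\to
\int dE\,\rho(E)\,\varphi\big(d_1u^*d_2u\cdots d_{2n-1}u^*d_{2n}u\big)\Big|_{u=u_{\Gamma(E)\tau}},\tag{4.4}
$$

*where $u_\theta$ is free from the $d_j$.*

The proof is in Appendix B. Each energy shell performs its own liberation process at the local golden-rule rate. For spin $1/2$, Eq. (2.3) gives every correlator. For $i\ne j$ the limits are

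$$
F^{ii}_{2n}=\int\rho\,\nu_n(2\Gamma\tau)\,dE,\qquad
F^{ij}_{4k}=\int\rho\,\nu_k(4\Gamma\tau)\,dE,\qquad
F^{ij}_{4k+2}=0 .\tag{4.5}
$$

The first three nontrivial cases are

$$
F_2^{ii}=\int\rho\,e^{-\Gamma\tau}dE,\qquad
F_4^{ii}=\int\rho\,(1-2\Gamma\tau)e^{-2\Gamma\tau}dE,\qquad
F_4^{ij}=\int\rho\,e^{-2\Gamma\tau}dE .
$$

These are the fractal-phase counterparts of the Bessel-function formulae of the ergodic phase [1, 6].

## 5 Eigenvalue statistics of the sum of operators

### 5.1 Operator statistics in the fractal phase

The operator $S(t)$ is bounded, so its moments determine its spectrum. Theorems 1 and 2 then give weak convergence in probability of its eigenvalue distribution, for every spin $s$:

- For $\tau=\infty$, the limit is the free convolution.
- For $\tau<\infty$, the limit is the average over $\rho(E)\,dE$ of the law of $S_1+u_{\Gamma(E)\tau}^*S_Lu_{\Gamma(E)\tau}$.

For spin $1/2$ the second limit is explicit. Let $P,Q$ be traceless with $P^2=Q^2=1$. The odd moments of $P+Q$ vanish. Since $(P+Q)^2=2+PQ+QP$, the Chebyshev polynomials satisfy

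$$
T_{2n}\Big(\frac{P+Q}2\Big)=\frac{(PQ)^n+(QP)^n}2 .
$$

The correlators (4.5) are thus the Chebyshev moments of the spectrum. For $0<\tau<\infty$ we obtain

$$
\varrho_\tau(x)=\frac1{\pi\sqrt{4-x^2}}\int dE\,\rho(E)\;p_{4\Gamma(E)\tau}\Big(4\arccos\frac x2\Big),\qquad |x|<2 .\tag{5.1}
$$

To check this, set $x=2\cos\vartheta$. The average of $\cos m\vartheta$ under (5.1) is $\int\rho\,\nu_k(4\Gamma\tau)\,dE$ for $m=4k$ and zero otherwise, as required.

Eq. (5.1) interpolates between the binomial law $\frac14\delta_{-2}+\frac12\delta_0+\frac14\delta_2$ and the arcsine law. It has no atoms for any $\tau>0$.

### 5.2 Memory at finite size and at the localization transition

**Theorem 3 (memory).** *Let $\bar M=\max(M,1)$, and let $m_4^{\rm free}$ be the fourth moment of the free convolution of $S_1$ and $S_L$. For every spin $s$, all sufficiently large $N$ and all $t$,*

$$
\mathbb E\,\mathrm{tr}\,S(t)^4-m_4^{\rm free}=2F_4^{1L}(t)\ge c\,\bar M^{-1/2}e^{-C\sqrt{\ln\bar M}} .\tag{5.2}
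$$

*If $M\to0$, then $\sup_t\mathbb E\|Q(t)-Q\|_2^2\to0$ for every diagonal observable $Q$. In that case $S(t)$ keeps the classical convolution at all times.*

*Proof.* By permutation invariance, $\mathbb E|U_{ki}|^2$ depends only on whether $k=i$. Together with the independence of $S_1$ and $S_L$, this gives

$$
\mathbb E\,\mathrm{tr}[S_1^aS_L(t)^b]=\mathrm{tr}S_1^a\;\mathrm{tr}S_L^b .
$$

Expanding $S(t)^4$ yields the equality in (5.2).

Next write $P_i,Q_i$ for the diagonal entries of $S_1,S_L$. Then

$$
F_4^{1L}=\frac1N\sum_{i,j,k,l}P_iP_jQ_kQ_l\;\mathbb E\big[\bar U_{ki}U_{kj}\bar U_{lj}U_{li}\big].
$$

We may average $P_iP_jQ_kQ_l$ over relabellings of the basis. The result is $(\mathrm{tr}S_1^2)^2\delta_{ij}\delta_{kl}+O(1/N)$, and it depends only on which indices coincide.

The sum $N^{-1}\sum\bar U_{ki}U_{kj}\bar U_{lj}U_{li}$ has modulus at most one under any set of equality constraints:

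- If the constraints include $i=j$ or $k=l$, this is immediate.
- If one index is unconstrained, summing over it by unitarity reduces to the previous case.
- The two remaining patterns, $(i,j)=(k,l)$ and $(i,j)=(l,k)$, follow from Cauchy–Schwarz.

By inclusion–exclusion, the sum over each exact coincidence pattern is bounded. Hence

$$
F_4^{1L}(t)=(\mathrm{tr}S_1^2)^2\,\frac1N\sum_{i,k}\mathbb E|U_{ki}(t)|^4+O(1/N)\ \ge\ (\mathrm{tr}S_1^2)^2\,\mathbb E|U_{11}(t)|^4-O(1/N).\tag{5.3}
$$

Appendix C proves

$$
\mathbb P\Big(\inf_t|U_{11}(t)|\ge\tfrac13\Big)\ge c\,\bar M^{-1/2}e^{-C\sqrt{\ln\bar M}},\qquad
\inf_tR(t)\to1\ \text{ if }M\to0 .\tag{5.4}
$$

The first statement gives (5.2), because $\bar M\le N$ makes the $O(1/N)$ term negligible. The second gives the last claim, because $\mathbb E\|Q(t)-Q\|_2^2\le4\|Q\|^2(1-R(t))$. ∎

**Corollary (criterion for freeness).** *For $\lambda\to0$, any spin $s$ and any sequence of times, the averaged eigenvalue distribution of $S(t)$ converges to the free convolution if and only if $N\lambda^2\to\infty$ and $\lambda^2|t|\to\infty$.*

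*Proof.* Theorem 1 gives sufficiency. If the conditions fail, then along a subsequence either $M$ is bounded, or $M\to\infty$ and $\lambda^2|t|\to\tau<\infty$. In the first case the fourth moment stays away from $m_4^{\rm free}$ by (5.2). In the second case it does so by (5.3), the inequality $\mathbb E|U_{11}|^4\ge R^2$, and Proposition 2. ∎

Theorem 3 also shows why freeness is hard to observe. In the fractal phase the memory is at least $N^{-(2-\gamma)/2-o(1)}$, however long one waits. It comes from sites in the tails of $\rho$ that are still localized at the given size.

The spin-$1/2$ data of [1] at $\gamma=3/2$ have $N=256$, so $M=16$. Their time $t_{\rm RP}=50$ corresponds to $\tau\approx0.2$, early in the crossover. At $t_{\rm RP}\sim10^4$ the time is long, but $M$ is still small. Persistent peaks at these parameters are compatible with Theorem 1.

### 5.3 Analysis of the free time

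For spin $1/2$ and a tolerance $0<\epsilon<1$, define

$$
t_{\rm free}(\epsilon)=\inf\big\{t\ge0:\ |F_4^{1L}(t')|\le\epsilon\ \text{ for all }t'\ge t\big\}.
$$

By (5.2), this is the time after which the fourth moment of $S(t)$ stays within $2\epsilon$ of its free value.

Let $M\to\infty$. Every sequence of non-negative times has a subsequence covered by Theorem 1 or Theorem 2. Therefore

$$
\sup_{t\ge0}\Big|F_4^{1L}(t)-\int\rho(E)\,e^{-4\pi\rho(E)\lambda^2t}\,dE\Big|\to0 .
$$

The integral decreases strictly from 1 to 0. Hence $\lambda^2t_{\rm free}\to\tau_\epsilon$, and in the units of [1],

$$
t^{\rm RP}_{\rm free}=(\tau_\epsilon+o(1))\,N^{\gamma-1/2},\qquad
\int\rho(E)\,e^{-4\pi\rho(E)\tau_\epsilon}\,dE=\epsilon,\qquad 1<\gamma<2 .\tag{5.5}
$$

For $\gamma\ge2$ and small enough $\epsilon$, Theorem 3 gives $t_{\rm free}=\infty$ for large $N$.

The approach to freeness is not exponential, because $\Gamma(E)$ is small in the tails. With $\rho_0=\rho(0)$, the substitution $y=\tau\rho(E)$ gives

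$$
\int\rho\,h(\tau\rho)\,dE=\frac{2\sigma}\tau\int_0^{\tau\rho_0}\frac{h(y)\,dy}{\sqrt{2\ln(\tau\rho_0/y)}}
=\frac{2\sigma}{\tau\sqrt{2\ln\tau}}\Big(\int_0^\infty h\,dy+o(1)\Big)
$$

as $\tau\to\infty$, for any bounded, exponentially decaying $h$. The identity $\int_0^\infty e^{-px}L^{(1)}_{k-1}(x)\,dx=1-(1-1/p)^k$ implies $\int_0^\infty\nu_k\,d\theta=(1-(-1)^k)/k^2$. The limiting correlators (4.5) therefore satisfy

$$
F^{1L}_{4k}=\frac{\sigma}{4\pi\tau\sqrt{2\ln\tau}}\left(\frac{1-(-1)^k}{k^2}+o(1)\right).\tag{5.6}
$$

The case $k=1$ gives $\tau_\epsilon\sim\sigma/\big(2\pi\epsilon\sqrt{2\ln(1/\epsilon)}\big)$ as $\epsilon\to0$.

The coefficients in (5.6) are those of a triangular wave in the angle $4\arccos(x/2)$, with maxima at $x=0,\pm2$. The leading late-time correction to the Chebyshev moments thus describes peaks at the initial eigenvalues, which fade only as $1/(\tau\sqrt{\ln\tau})$.

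## 6 Conclusion and outlook

Fractal eigenvectors are sufficient for freeness in the RP ensemble. What matters is that the number $M$ of resonant basis states diverges. Their fraction of the Hilbert space may tend to zero. Late-time operator statistics therefore detect the localization transition at $\gamma=2$, and within the fractal phase $\gamma$ enters the limiting statistics only through the time scale $N^{\gamma-1/2}$.

Some questions remain open. At $\gamma=2$ we have excluded freeness but have not found the limiting law. We have no upper bound matching (5.2), and we do not claim that the exponent $1/8$ in (4.1) is optimal. Our proofs use Gaussian entries and $\lambda\to0$, so they do not address the ergodic phase. It would be interesting to find an analogue of Proposition 1 for heavy-tailed RP ensembles and for many-body systems.

## A Survival probability at all times

We prove Proposition 2. Throughout this appendix $M\to\infty$.

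### A.1 Breit–Wigner form of the spectral measure

Let $\mu$ be the spectral measure of $H$ at $e_1$, so that $U_{11}(t)=\int e^{-itx}\mu(dx)$. Let $\tilde H$ be $H$ without its first row and column, with eigenvalues $\tilde E_k$. The Schur complement formula reads

$$
g(z):=\int\frac{\mu(dx)}{x-z}=\frac1{a_1+\lambda W_{11}-z-\Sigma(z)},\qquad
\Sigma(z)=\frac{\lambda^2}N\sum_k\frac{\xi_k^2}{\tilde E_k-z}.\tag{A.1}
$$

The $\xi_k$ are independent standard Gaussians, independent of $\tilde H$, $a_1$ and $W_{11}$.

The function $m(z)=\int\rho(a)\,da/(a-z)$ extends to a bounded Lipschitz function on the closed upper half-plane. It satisfies $\mathrm{Im}\,m\le\pi\rho_0$, and $\mathrm{Im}\,m=\pi\rho$ on the real axis.

Put $z=x+i\eta$ with $N\eta\ge1$, and let $\tilde m=N^{-1}\mathrm{Tr}(\tilde H-z)^{-1}$. Define the following functions of $x$:

$$
f=\frac1\pi\mathrm{Im}\,\mathrm{tr}(H-z)^{-1},\qquad
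\tilde f=\frac1\pi\mathrm{Im}\,\tilde m,\qquad
f_1=\frac1\pi\mathrm{Im}\,g .
$$

In this appendix $\|\cdot\|$ denotes the norm of $L^2(dx)$. The standard bound for removing one row gives $|f-\tilde f|\le1/(\pi N\eta)$. Since both functions have integral at most one, $\|f-\tilde f\|^2\le2/(\pi N\eta)$.

**Averaging over $a_1$.** From (A.1), $\bar f_1:=\mathbb E_{a_1}f_1=\pi^{-1}\mathrm{Im}\,m(z+\Sigma-\lambda W_{11})$. Hence

$$
\bar f_1\le\rho_0,\qquad |\bar f_1-\rho|\le C\big(\eta+\lambda|W_{11}|+|\Sigma|\big).\tag{A.2}
$$

Permutation invariance gives $\mathbb Ef=\mathbb Ef_1$ and $\mathbb Ef^2=\mathbb E[f_1f]$. Since $\tilde f$ does not depend on $a_1$,

$$
\mathbb Ef^2=\mathbb E[\bar f_1\tilde f]+O\Big(\frac{\mathbb Ef_1}{N\eta}\Big).\tag{A.3}
$$

It follows that

$$
\sup_x\mathbb E\tilde f(x)^2\le C,\qquad \mathbb E\|\tilde f\|^2\le C .\tag{A.4}
$$

**The self-energy.** Plancherel's theorem gives $\|\tilde m\|^2=2\pi^2\|\tilde f\|^2$. Averaging over the $\xi_k$ gives

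$$
\mathbb E\|\lambda^{-2}\Sigma-\tilde m\|^2\le\frac{2\pi}{N\eta}.
$$

Thus $\mathbb E\|\Sigma\|^2\le C\lambda^4$.

Now take $N^{-1}\ll\eta\ll\lambda^2$. Integrating (A.3), and using (A.2) with Cauchy–Schwarz, we get

$$
\mathbb E\|f\|^2=\mathbb E\!\int\!\rho f+o(1),\qquad
\mathbb E\!\int\!\rho f=\mathbb E\!\int\!\rho\bar f_1=\|\rho\|^2+o(1).
$$

Therefore $\mathbb E\|f-\rho\|^2\to0$. By Plancherel again,

$$
\mathbb E\int\big|\lambda^{-2}\Sigma(x+i\eta)-m(x)\big|^2dx\to0 .\tag{A.5}
$$

**The line shape.** The variable $a_1$ has a bounded density and is independent of $\Sigma$. So for each fixed $y$, (A.5) implies

$$
\lambda^{-2}\Sigma(a_1+\lambda^2y+i\eta)\to m(a_1)
$$

in probability. Also $W_{11}/\lambda=O(M^{-1/2})$ in probability. By (A.1),

$$
\phi_N(y):=\lambda^2f_1(a_1+\lambda^2y)\to\phi(y):=\frac{\rho(a_1)}{|y+m(a_1)|^2}
$$

in probability. The limit is a Cauchy density of half-width $\pi\rho(a_1)$. Both sides are probability densities, so dominated convergence yields

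$$
\mathbb E\int|\phi_N-\phi|\,dy=2\,\mathbb E\int(\phi-\phi_N)_+\,dy\to0 .\tag{A.6}
$$

Let $\hat\mu$ be the law of $y=(x-a_1)/\lambda^2$ under $\mu$. Then $\phi_N$ is $\hat\mu$ smoothed on the vanishing scale $\eta/\lambda^2$. Hence $\hat\mu\to\phi\,dy$ weakly in probability. This proves Proposition 2 for $\tau<\infty$.

For $\tau=\infty$ we may pass to a subsequence along which $t>0$ and either $t/N\to0$ or $t\ge cN$.

### A.2 Times below the Heisenberg time

If $\lambda^{-2}\ll t\ll N$, choose $\eta=1/t$. Then $e^{-1}U_{11}(t)=\int e^{-itx}f_1(x)\,dx$, and so

$$
|U_{11}(t)|\le e\Big(e^{-\pi\rho(a_1)\lambda^2t}+\int|\phi_N-\phi|\,dy\Big).
$$

The right side tends to zero in probability by (A.6). Hence $R(t)\to0$.

### A.3 The Heisenberg time and beyond

Let $t\ge cN$. A revival would need phase coherence between distant levels. We exclude it by showing that a small group of levels can be shifted at little cost in probability.

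**Level counts.** Write $\mathbb E_1$ for expectation conditional on $a_1$, and $\mathcal N(I)$ for the number of eigenvalues of $H$ in $I$. Let $I$ have length $1/N$ and midpoint $x$. Interlacing gives $\mathcal N(I)\le1+C\tilde f(x)$ with $\eta=1/N$. By (A.4),

$$
\mathbb E_1\,\mathcal N(I)\mathcal N(J)\le C\tag{A.7}
$$

for all intervals $I,J$ of length $1/N$, even if their positions depend on $a_1$.

**Shifting levels.** For $\Xi\in C_c^\infty(\mathbb R)$, put $\psi(x)=\Xi((x-a_1)/\lambda^2)$. Let $\partial_\psi$ be the derivative in the direction $\psi(H)$. For smooth $h$ we have $\partial_\psi h(H)=h'(H)\psi(H)$.

Gaussian integration by parts gives $\mathbb E_W\partial_\psi F=\mathbb E_W[FD]$, where $D$ is the Gaussian divergence of this vector field. Each orthonormal coordinate of $H$ has variance $2\lambda^2/N$. The Jacobian of $H\mapsto\psi(H)$ is symmetric, and its eigenvalues are the divided differences of $\psi$ at the eigenvalues $E_k$ of $H$. The standard formula for the second moment of a divergence therefore gives

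$$
\mathbb E_WD^2=\mathbb E_W\bigg[\frac N{2\lambda^2}\sum_k\psi(E_k)^2+\sum_{k\le l}\Big(\frac{\psi(E_k)-\psi(E_l)}{E_k-E_l}\Big)^2\bigg],
$$

with $\psi'(E_k)^2$ for $k=l$.

Divide the energy axis into intervals of length $1/N$ and use (A.7). Both sums are bounded by upper Riemann sums of mesh $1/M$ in the variable $y$. Hence

$$
\mathbb E_1D^2\le CN^2\big(\|\Xi\|_*^2+o(1)\big),\qquad
\|\Xi\|_*^2=\int\Xi^2\,dy+\iint\frac{(\Xi(y)-\Xi(y'))^2}{(y-y')^2}\,dy\,dy' ,\tag{A.8}
$$

uniformly in $a_1$.

**A shift of small cost.** For any $0<\epsilon<1$ there is a $\Xi$, supported in $(-\epsilon,\epsilon)$, that equals one on some interval $[-\ell,\ell]$ and has $\|\Xi\|_*\le\epsilon$.

To construct it, take a smooth even bump $\Theta$ that equals one near zero, and set $\Xi=J^{-1}\sum_{j=1}^J\Theta(y/r_j)$. The double integral in (A.8) is scale invariant. In Fourier space, its cross term between scales $r'<r$ is $O(r'/r)$. Widely separated scales $r_1\gg r_2\gg\cdots$ therefore give $\|\Xi\|_*^2\le C(r_1+1/J)$.

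**Decorrelation.** Let $y_j=j\ell$, and choose a smooth partition of unity $\chi_j\ge0$ with $\chi_j$ supported in $|y-y_j|\le\ell$. Let $\kappa_j$ be smooth with values in $[0,1]$, equal to 0 for $|y-y_j|\le\epsilon$ and to 1 for $|y-y_j|\ge2\epsilon$. With $y=(x-a_1)/\lambda^2$, define

$$
Z_j=\int\chi_j(y)e^{-itx}\mu(dx),\qquad Y_j=\int\kappa_j(y)e^{-itx}\mu(dx).
$$

Use the shift $\Xi(y-y_j)$. It equals one on the support of $\chi_j$ and vanishes on the support of $\kappa_j$. Thus

$$
\partial_\psi Z_j=-itZ_j+O\big(1/(\ell\lambda^2)\big),\qquad \partial_\psi Y_j=0 .
$$

Taking $F=Z_j\bar Y_j$, and using (A.8) with $t\ge cN$, we obtain

$$
|\mathbb E_1Z_j\bar Y_j|\le\frac{C\epsilon}c\bigg[\mathbb E_1\Big(\int\chi_j\,d\hat\mu\Big)^2\bigg]^{1/2}+o(1).
$$

Fix $K>1$. As $\hat\mu\to\phi\,dy$, the square root converges in mean to $\int\chi_j\phi\,dy$. These limits sum to at most one over the finitely many $j$ with $|y_j|\le K$. Moreover, $U_{11}=\sum_jZ_j$ and $\ell\le\epsilon$, so

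$$
|U_{11}|^2\le\mathrm{Re}\sum_{|y_j|\le K}Z_j\bar Y_j+\hat\mu^{\otimes2}\big(|y-y'|\le3\epsilon\big)+\hat\mu\big(|y|\ge K-1\big).
$$

Consequently,

$$
\limsup_{N\to\infty}R(t)\le\frac{C\epsilon}c+\mathbb E\iint_{|y-y'|\le3\epsilon}\phi(y)\phi(y')\,dy\,dy'+\mathbb E\int_{|y|\ge K-1}\phi\,dy .
$$

Letting $\epsilon\to0$ and $K\to\infty$ proves $R(t)\to0$. ∎

## B Dyson series on the Thouless scale

We prove Theorem 2, assuming without loss that $\|d_j\|\le1$. Constants may depend on $n$, $\tau$ and $\sigma$.

### B.1 Diagrams

Let $V=e^{itA}U(t)$ and $W(r)=e^{irA}We^{-irA}$. Diagonal matrices commute with $A$, so $d_j(t)=V^*d_jV$, where

$$
V=\sum_k(-i\lambda)^k\int_{t>r_1>\dots>r_k>0}W(r_1)\cdots W(r_k)\,dr .\tag{B.1}
$$

We expand all $2n$ factors $V,V^*$. The series is dominated by the integrable variable $e^{2n\lambda t\|W\|}$, so we may average term by term.

A term with $2k$ factors of $W$ is a sum over closed walks of $2k$ steps. Wick's theorem uses $\mathbb EW_{ij}W_{kl}=(\delta_{il}\delta_{jk}+\delta_{ik}\delta_{jl})/N$. A *diagram* specifies three things:

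- the coincidence pattern of the indices, with $v$ distinct vertices;
- a pairing of the steps;
- for each pair, one of the two Wick terms, compatible with that pattern.

The vertices and the $k$ pairs form a connected graph. Hence $g:=k+1-v$ satisfies $0\le g\le k$.

Averaging over $A$ gives $\prod_w\hat\rho(\Omega_w)$, where $\hat\rho(\Omega)=e^{-\sigma^2\Omega^2/2}$. Here $\Omega_w$ is the sum of the times of the steps leaving vertex $w$, minus the sum for the steps entering it.

### B.2 Only planar diagrams survive

**Size of a diagram.** Let $r_p,r_p'$ be the times of the first and second steps of pair $p$. Choose a spanning tree and a root.

The map from the tree variables $r'_p$ to the $\Omega_w$ at non-root vertices is affine. Its matrix is the reduced incidence matrix of a tree, which has determinant $\pm1$. Integrating these variables over $\mathbb R$ therefore costs at most $\|\hat\rho\|_1^{v-1}$. The other $g$ variables $r_p'$ cost $t^g$. The $r_p$ are ordered within each of the $2n$ factors, so they cost at most $(2nt)^k/k!$.

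The index sum, the Wick factors and the normalized trace together give at most $N^{v-k-1}=N^{-g}$. Each diagram is thus bounded by

$$
\frac{C^k}{k!}\Big(\frac tN\Big)^g .
$$

**Number of diagrams.** Let $D_{k,v}$ count the diagrams with $k\geq1$ pairs and $v$ vertices. Let $G$ be a $v\times v$ GOE matrix with off-diagonal variance one. Wick's theorem and Gaussian concentration of the norm give

$$
v!\,D_{k,v}\le\mathbb E\,\mathrm{Tr}\,G^{2k}\le v\,\big(C(v+k)\big)^k .
$$

Since $v\le k+1$ and $k^v/v!\le e^k$, we get $D_{k,v}\le C^kk^g$.

There are at most $2^{2k+2n}$ ways to distribute the steps among the factors. Also $k^g/k!\le e^k/(k-g)!$. The total for given $(k,g)$ is therefore at most

$$
\frac{C^{k+1}}{(k-g)!}\Big(\frac tN\Big)^g .\tag{B.2}
$$

Now $t/N=\lambda^2t/M\to0$. The sum of (B.2) over all $g\ge1$ and $k\ge g$ is $O(1/M)$. The terms with $g=0$ have a summable bound that is independent of $N$, so their limits can be taken one at a time.

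### B.3 Limit of a planar diagram

For $g=0$ the graph is a tree, and the walk crosses each edge once in each direction. These diagrams correspond bijectively to non-crossing pairings, with vertices corresponding to faces. The index sum converges to $\prod_w\varphi(d^{(w)})$, where $d^{(w)}$ is the product of the $d_j$ at vertex $w$.

Set $\theta_p=\lambda^2r_p$ and $\omega_p=r_p-r_p'$. The Jacobian absorbs the factor $\lambda^{2k}$. The function $\prod_w\hat\rho(\Omega_w)$ depends only on the $\omega_p$ and is integrable in them, so dominated convergence applies.

For almost every $\theta$, the ordering constraints between different pairs become constraints on the $\theta_p$ alone. A pair inside a single factor can then survive only if its two steps are adjacent. Two kinds of pairs remain.

*Adjacent pairs in one factor.* Such a pair ends in a leaf that carries no $d_j$, and $\omega_p$ ranges over a half-line. Represent the neighbouring vertex as $\hat\rho(\Omega)=\int e^{i\Omega E}\rho(E)\,dE$. Integrating over $\omega_p$ multiplies $\rho(E)$ by $-q(E)$ for a pair in $V$, and by $-\overline{q(E)}$ for a pair in $V^*$, where

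$$
q(E)=\int_0^\infty e^{i\omega E}\hat\rho(\omega)\,d\omega,\qquad 2\,\mathrm{Re}\,q(E)=\Gamma(E).
$$

*Bridges between different factors.* Here $\omega_p$ ranges over $\mathbb R$. Once the leaves above are removed, each remaining vertex carries a Schwartz function $h_w$, equal to $\rho$ times powers of $-q$ and $-\bar q$. If there are $b$ bridges, Fourier inversion gives

$$
\int\prod_pd\omega_p\prod_w\hat h_w(\Omega_w)=(2\pi)^b\int\prod_wh_w(E)\,dE .
$$

All $b+1$ vertices thus share one energy $E$, with weight $\rho(E)\,\Gamma(E)^b$ times the factors from the adjacent pairs.

At fixed $E$, adjacent pairs can be inserted at arbitrary times in any factor. Their sum is $e^{-q\tau}$ for each $V$ and $e^{-\bar q\tau}$ for each $V^*$. The product of these factors is $e^{-n\Gamma\tau}$.

What remains is a sum over non-crossing pairings made only of bridges. Each step carries a factor $-i$ in $V$ and $+i$ in $V^*$. The common times of the bridges are ordered within each factor, and after absorbing $\Gamma^b$ they range over $[0,\Gamma\tau]$. This is exactly the free Wick expansion of the integrand in (4.4), obtained from (2.1). The expectation therefore converges as claimed.

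### B.4 Fluctuations

Expand the squared modulus of the trace in the same way, with two walks. If they share a vertex, the graph is connected. The estimates of B.2 then hold with an extra factor $1/N$, using $\mathbb E[\mathrm{Tr}G^a\,\mathrm{Tr}G^{2k-a}]\le v^2\,\mathbb E\|G\|^{2k}$ to count diagrams.

If the walks share no vertex, each is a diagram of the previous kind. The bounds multiply, and the index sum factorizes in the limit. The second moment thus converges to the squared modulus of the limiting mean, which gives convergence in mean square. ∎

## C Sites that remain localized

We prove (5.4) using (A.1). A real number $x\notin\{\tilde E_k\}$ is an eigenvalue of $H$ exactly when

$$
a_1=\alpha(x):=x+\Sigma(x)-\lambda W_{11}.
$$

In that case $\mu(\{x\})=1/(1+\Sigma'(x))$, where

$$
\Sigma'(x)=\sum_k\frac{c_k^2}{(\tilde E_k-x)^2},\qquad c_k=\frac{\lambda|\xi_k|}{\sqrt N}.
$$

Let $\mathcal G_\epsilon=\{x:\Sigma'(x)\le\epsilon\}$ with $\epsilon<1$. If $a_1\in\alpha(\mathcal G_\epsilon)$, then $\mu$ has an atom of weight at least $1/(1+\epsilon)>1/2$. There can be only one such atom, so $\alpha$ is injective on $\mathcal G_\epsilon$. Since $\alpha'\ge1$,

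$$
\mathbb P_{a_1}\Big(\inf_t|U_{11}(t)|\ge\frac{1-\epsilon}{1+\epsilon}\Big)\ge\int_{\mathcal G_\epsilon}\rho(\alpha(x))\,dx .\tag{C.1}
$$

Put $\zeta^2=N^{-1}\sum_k\xi_k^2$. On $\mathcal G_\epsilon$, Cauchy–Schwarz gives $|\alpha(x)-x|\le\lambda(\zeta+|W_{11}|)$.

For any index set $\mathcal K$, we also have the Lebesgue-measure bound

$$
\Big|\Big\{x:\sum_{k\in\mathcal K}\frac{c_k^2}{(\tilde E_k-x)^2}>\epsilon\Big\}\Big|\le\frac4{\sqrt\epsilon}\sum_{k\in\mathcal K}c_k .\tag{C.2}
$$

To see this, remove the intervals $|x-\tilde E_k|\le c_k/\sqrt\epsilon$, whose total length is at most half the right side. On the complement the sum has integral at most $2\sqrt\epsilon\sum_{k\in\mathcal K}c_k$, and Markov's inequality gives the other half.

**The case $M\to0$.** Take $\mathcal K$ to be all indices. By (C.2), the complement of $\mathcal G_\epsilon$ has expected measure at most $4\sqrt{M/\epsilon}\to0$. The right side of (C.1) therefore tends to one in probability. Letting $\epsilon\to0$ gives $\inf_tR(t)\to1$.

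**General $M$.** Set

$$
E_*=2+\sigma\sqrt{2\ln(10^3\bar M^{1/2})},\qquad \mathcal K=\{k:\tilde E_k\ge E_*-1\}.
$$

Let $\tilde W$ be the minor of $W$. When $\lambda\|\tilde W\|\le1$, Weyl's inequality gives $|\mathcal K|\le\#\{i\ge2:a_i\ge E_*-2\}$. The expectation of $\sum_{k\in\mathcal K}c_k$ on this event is thus at most

$$
\sqrt M\;\mathbb P(a_2\ge E_*-2)\le10^{-3}.
$$

For large $N$, with probability at least $1/2$, we therefore have

$$
\sum_{k\in\mathcal K}c_k\le10^{-2},\qquad \zeta\le2,\qquad \lambda|W_{11}|\le\tfrac12 .
$$

On $[E_*,E_*+1]$, the indices outside $\mathcal K$ contribute at most $4\lambda^2\le1/4$ to $\Sigma'$. By (C.2), those in $\mathcal K$ contribute at most $1/4$ outside a set of measure $0.08$. So $\mathcal G_{1/2}$ covers at least half of this interval, and $|\alpha(x)-x|\le1$ there. Eq. (C.1) now yields

$$
\mathbb P\Big(\inf_t|U_{11}(t)|\ge\tfrac13\Big)\ge\tfrac14\,\rho(E_*+2)\ge c\,\bar M^{-1/2}e^{-C\sqrt{\ln\bar M}} .\qquad∎
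$$
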